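\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\adj}{^\dagger}
\newcommand{\tp}{^\mathsf{T}}
\newcommand{\SG}{\mathfrak{G}(A,C)}
\newcommand{\Gsym}{G^\mathrm{sym}}
\newcommand{\Gasym}{G^\mathrm{asym}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lspan}{span}
\DeclareMathOperator{\img}{img}
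\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\EqRows}{EqRows}
\newcommand{\mybox}[1]{\begin{center}\setlength{\fboxsep}{7pt}%
  \fbox{\parbox{0.9\textwidth}{#1}}\end{center}}

\title{Strange Graphs by Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Quantum graphs with diagonal orthogonal symmetry were described by Spitzer
  and Nechita through three matrices $(A,B,C)$ and a classical model, the
  strange graph. Their leading result says that for $n\geq 3$ such a quantum
  graph on $M_n$ is connected exactly when its strange graph is. We prove this
  in a few lines: the squares of the matrices attached to two adjacent edges
  multiply to the projector onto the common vertex, and an eigenvalue at that
  vertex spreads along the edges. The argument treats all edges alike and
  needs no estimates. It also gives the exact number of connected components,
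  which answers a question of theirs. We add short proofs of their other four
  headline results, and close a gap in the proof of their formula for the
  independence number.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:introduction}

Whether a graph is connected can be decided by walking along its edges. For a
quantum graph the question is harder, since a set of vertices is replaced by an
arbitrary subspace of $\C^n$. Even if the quantum graph is built from discrete
data, it might split along a subspace that has nothing to do with the standard
basis.

Quantum graphs go back to the zero-error information theory of Duan, Severini,
and Winter \cite{DSW13} and to the quantum relations of Weaver \cite{Wea12}.
Both describe them as operator spaces. Musto, Reutter, and Verdon \cite{MRV18}
later gave an equivalent description by adjacency operators. Connectedness was
defined in the first language by Ch\'avez-Dom\'inguez and Swift \cite{CS21},
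and studied in the second by Matsuda \cite{Mat23} and by Courtney, Ganesan, and
Wasilewski \cite{CGW25}. These works show that an undirected quantum graph on
$M_n$ is connected precisely when its operator space has no non-trivial
invariant subspace.

Starting from the diagonally invariant maps of Nechita and Singh
\cite{NS21,SN21}, Spitzer and Nechita \cite{SN26} constructed a large family of
quantum graphs $X_{A,B,C}$. The matrices $A$ and $C$ define the \emph{strange
graph} $\SG$, whose edges are either classical or strange, and $B$ is a
projector on $\C^n$. Their paper singles out five results. We regard the first,
which has the most involved proof, as its main theorem.

\mybox{\textbf{Main theorem \cite{SN26}.} Let $n\geq3$. Connectedness of the
quantum graph $X_{A,B,C}$ on $M_n$ is equivalent to connectedness of $\SG$.}

We know of two earlier routes to this statement. The proof in
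\cite[Section~4.1]{SN26} first removes $B$ by a splitting principle. If a
classical edge is present, it sorts the vertices into three classes and
excludes edges between them case by case. If all edges are strange, it builds a
unitary matrix with three blockwise proportional rows, and then shows in two
further claims that no such matrix exists. The second route goes through a
theorem of Singh, Datta, and Nechita \cite{SDN22} on irreducible quantum
channels, which has the same threshold $n\geq3$. It requires turning the
quantum graph into a channel, controlling the spectrum of that channel, and
Perron--Frobenius theory (see Remark~\ref{rem:channels}). There is also a
bilinear analogue for alternating matrix spaces, due to Li and Qiao
\cite{LQ19}. It concerns a different notion of decomposition, for which $n=2$
is not exceptional.

Our main contribution is to replace these arguments by one identity.

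\mybox{Every edge $ij$, classical or strange, puts a matrix $H_{ij}$ with
$H_{ij}^2=E_{ii}+E_{jj}$ into the operator space. Two adjacent edges therefore
give \[H_{ij}^2H_{jk}^2=E_{jj}.\]}

A projector that commutes with the operator space thus has $\ket j$ as an
eigenvector, and the matrices $H_{uv}$ carry the eigenvalue to all other
vertices. This is the whole proof (Theorem~\ref{thm:main}). The hypothesis
$n\geq3$ serves only to provide two adjacent edges.

We also prove the rest of the headline results of \cite{SN26} from the
definitions. No result of that paper is assumed.
\begin{enumerate}
  \item \textbf{Connectedness.} Besides the main theorem, we determine the
    number of components of every $X_{A,B,C}$
    (Proposition~\ref{prop:count}). The case $B=0$ was posed as an open problem
    in \cite[Section~5]{SN26}. The phases of the strange edges turn out to be
    irrelevant.
  \item \textbf{Independence number.} One short lemma gives both
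    $\alpha(X_{A,\cdot,C})=\alpha(\SG)$ and $\alpha(X_{\cdot,B})\leq n-\rk B$
    (Proposition~\ref{prop:alpha}). For the lower bound in terms of $\rk B$ we
    have no simplification, and recall the known proof.
  \item \textbf{Non-colourability.} A single test matrix excludes every colour
    class of $K_n$, and another does so for $\Gsym$ when $n\geq3$
    (Proposition~\ref{prop:colour}).
  \item \textbf{Clique number.} We recover the comparison of
    $\omega(X_{A,\cdot})$ with $\omega(A)$, and obtain
    $\omega(\Gsym)=\omega(\Gasym)=\lceil n/2\rceil$ from an explicit subspace
    rather than a random one (Propositions~\ref{prop:cliqueab}
    and~\ref{prop:cliquesym}).
  \item \textbf{The role of $B$.} The statements on components, colourings, and
    cliques of $X_{\cdot,B}$ take one line each (Corollary~\ref{cor:count},
    Propositions~\ref{prop:colour} and~\ref{prop:cliqueab}).
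\end{enumerate}

Section~\ref{sec:preliminaries} contains the definitions, and
Section~\ref{sec:groups} describes the operator space of $X_{A,B,C}$.
Section~\ref{sec:properties} begins with the main theorem and then treats the
other parameters. Section~\ref{sec:conclusion} lists what is left open.

\section{Preliminaries}\label{sec:preliminaries}

Throughout, $n\geq2$ and $[n]=\{1,\dots,n\}$. Projectors are orthogonal, and
$\one$ is the all-ones vector. We put $E_{ij}=\ket i\bra j$ and
$\C^T=\lspan\{\ket i\mid i\in T\}$ for $T\subseteq[n]$. The space $M_n$ carries
the Hilbert--Schmidt inner product and is identified with $\C^n\otimes\C^n$
through $E_{ij}\mapsto\ket{ij}$.

\subsection{Quantum Graphs}

The \emph{realignment} of a linear map $F\colon M_n\to M_n$ is defined by
$\bra{ij}F^R\ket{kl}=\bra{lj}F\ket{ki}$.

\begin{definition}[cf.\ \cite{MRV18,SN26}]
  A \emph{quantum graph} on $M_n$ is a linear map $G\colon M_n\to M_n$ for
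  which $G^R$ is a projector. Its \emph{operator space} is $S=\img G^R$. We
  call $G$ \emph{undirected} if $S\adj=S$, and \emph{loopless} if all elements
  of $S$ are traceless.
\end{definition}

If $K_1,\dots,K_m$ is an orthonormal basis of $S$, then
$\bra{ij}G\ket{kl}=\sum_a\overline{(K_a)_{ki}}\,(K_a)_{lj}$, that is,
\begin{equation}\label{eq:kraus}
  G=\sum_a K_a\adj\otimes K_a\tp .
\end{equation}
As in \cite{SN26}, quantum graphs are taken to be undirected and loopless. The
only exception is Proposition~\ref{prop:abc}, which characterises these two
properties.

\subsection{Properties of Quantum Graphs}

We use the definitions of \cite{SN26}, which build on \cite{CGW25,BGH22,Wea17}.

\paragraph{Connected Components.}
Write $L_P=P\otimes I$ for left multiplication by $P$. A quantum graph $G$ is
\emph{connected} if $0$ and $I$ are the only projectors with $L_PGL_{I-P}=0$. A
\emph{decomposition} of $G$ is a family of non-zero projectors $P_1,\dots,P_k$
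with sum $I$ and $L_{P_s}GL_{P_t}=0$ for $s\neq t$. The largest possible $k$ is
the \emph{number of connected components} $c(G)$. We use the same symbol for
classical graphs. The following translation is standard \cite{CS21,CGW25}.

\begin{lemma}\label{lem:commute}
  $G$ is connected if and only if no projector other than $0$ and $I$ commutes
  with $S$. The decompositions of $G$ correspond to the orthogonal
  decompositions of $\C^n$ into non-zero $S$-invariant subspaces.
\end{lemma}
\begin{proof}
  By \eqref{eq:kraus}, $L_PGL_Q=\sum_aPK_a\adj Q\otimes K_a\tp$. The $K_a\tp$
  are linearly independent and $S\adj=S$, so this vanishes exactly when
  $PSQ=0$. The equations $PS(I-P)=0$ and $(I-P)SP=0$ are adjoint to each other.
  Each is therefore equivalent to $P$ commuting with $S$, and to $\img P$ being
  $S$-invariant.
\end{proof}

\paragraph{Colouring.}
A \emph{$k$-colouring} is a family of projectors $P_1,\dots,P_k$ with sum $I$
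and $P_sSP_s=0$ for every $s$.

\paragraph{Independent Sets and Cliques.}
Let $P=VV\adj$ for an isometry $V\colon\C^k\to\C^n$. We call $P$ a
\emph{$k$-independent set} if $V\adj SV\subseteq\C I$, and a \emph{$k$-clique}
if $V\adj(S+\C I)V=M_k$. The largest possible values of $k$ are denoted by
$\alpha(G)$ and $\omega(G)$.

\section{Diagonal Matrix Groups Acting on Quantum Graphs}\label{sec:groups}

\subsection{The Diagonal Unitary and the Diagonal Orthogonal Group}

The space $M_n$ is the orthogonal sum of the diagonal matrices and the planes
$\lspan\{E_{ij},E_{ji}\}$ with $i<j$. Let $A,B,C\in M_n$ have the same
diagonal. Then $X_{A,B,C}$ denotes the map whose realignment, with respect to
this sum, is
\begin{equation}\label{eq:blocks}
  X_{A,B,C}^R=B\oplus\bigoplus_{i<j}X_{ij},\qquad
  X_{ij}=\begin{pmatrix}A_{ij}&C_{ij}\\ C_{ji}&A_{ji}\end{pmatrix}.
\end{equation}
The next statement collects facts from \cite{NS21,SN21,SN26}.

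\begin{proposition}\label{prop:abc}
  The maps $X_{A,B,C}$ are exactly those that commute with conjugation by all
  diagonal orthogonal matrices. For diagonal unitary matrices, one obtains
  exactly those with diagonal $C$. The map $X_{A,B,C}$ is a quantum graph if
  and only if $B$ and all $X_{ij}$ are projectors. In that case it is
  undirected if and only if $A$ and $B$ are symmetric, and loopless if and only
  if $B\one=0$.
\end{proposition}
\begin{proof}
  A map $F$ commutes with conjugation by the unitary $\diag u$ exactly when
  $\bra{ij}F\ket{kl}=0$ whenever $u_iu_l\neq u_ju_k$. This condition is
  symmetric in $i$ and $l$, so it reads the same for $F^R$. Imposed for all
  sign vectors $u$, it allows only the positions $(ii,jj)$, $(ij,ij)$, and
  $(ij,ji)$, which gives \eqref{eq:blocks}. Arbitrary phases also forbid
  $(ij,ji)$ for $i\neq j$.

  A direct sum is a projector exactly when its summands are. Passing from $S$
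  to $S\adj$ replaces $B$ by $\overline B=B\tp$ and exchanges the two diagonal
  entries of each $X_{ij}$. Finally, all elements of $S$ are traceless exactly
  when $\img B\perp\one$.
\end{proof}

\subsection{Classical Models of Quantum Graphs}

By \eqref{eq:blocks}, the operator space of a quantum graph $X_{A,B,C}$ is
\begin{equation}\label{eq:space}
  S=\{\diag b\mid b\in\img B\}\oplus\bigoplus_{i<j}S_{ij},
  \qquad S_{ij}=S\cap\lspan\{E_{ij},E_{ji}\},
\end{equation}
where $\dim S_{ij}=\rk X_{ij}$.

\begin{definition}[Strange Graphs, \cite{SN26}]
  The \emph{strange graph} $\SG$ has vertex set $[n]$, and two vertices $i<j$
  are adjacent, written $i\sim j$, if $S_{ij}\neq0$. The edge is
  \emph{classical} if $\dim S_{ij}=2$, and \emph{strange} if $\dim S_{ij}=1$.
  The \emph{phase} of a strange edge is the argument of $C_{ij}$.
\end{definition}

A non-zero space of matrices that is closed under adjoints contains a non-zero
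self-adjoint matrix. Hence for an edge of either kind we may fix
\begin{equation}\label{eq:edge}
  H_{ij}=H_{ji}=zE_{ij}+\overline zE_{ji}\in S,\qquad |z|=1,
\end{equation}
with $z$ depending on the edge.

We keep the names used in \cite{SN26} for special cases. We write
$X_{A,\cdot,C}$ if $B=0$, and $X_{A,B}$ if all edges are classical. If both
hold, we write $X_{A,\cdot}$ and identify $A$ with the classical graph $\SG$.
If there are no edges, we write $X_{\cdot,B}$. The operator spaces of $K_n$,
$\Gsym$, and $\Gasym$ are the traceless, the traceless symmetric, and the
antisymmetric matrices, respectively.

\section{Graph Theoretic Properties}\label{sec:properties}

The four subsections below are independent of each other.

\subsection{Connected Components}

\begin{theorem}\label{thm:main}
  Let $n\geq3$. Then $X_{A,B,C}$ is connected if and only if $\SG$ is
  connected.
\end{theorem}
\begin{proof}
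  Suppose that $\SG$ is connected, and let $P$ be a projector commuting with
  $S$. As $n\geq3$, some vertex $j$ has two distinct neighbours $i$ and $k$.
  Then $P$ commutes with
  \begin{equation}\label{eq:key}
    H_{ij}^2H_{jk}^2=(E_{ii}+E_{jj})(E_{jj}+E_{kk})=E_{jj},
  \end{equation}
  so $P\ket j=\lambda\ket j$ for some $\lambda$. The eigenspace
  $\ker(P-\lambda I)$ is $S$-invariant. If it contains $\ket u$ and $u\sim v$,
  then it contains $H_{uv}\ket u$, a non-zero multiple of $\ket v$. By
  connectedness it contains the whole standard basis. Thus $P=\lambda I$, and
  $X_{A,B,C}$ is connected by Lemma~\ref{lem:commute}.

  Conversely, if $T\neq[n]$ is a component of $\SG$, then the projector onto
  $\C^T$ is non-trivial and commutes with $S$ by \eqref{eq:space}.
\end{proof}

\begin{remark}\label{rem:channels}
  For comparison, here is the route through \cite{SDN22}. If $\SG$ is connected
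  and $G=X_{A,B,C}$, then $D=G(I)$ is diagonal and positive definite, and
  $\Phi(x)=G(D^{-1/2}xD^{-1/2})$ is a diagonal orthogonal covariant channel. It
  acts on diagonal matrices by an irreducible stochastic matrix. Singh, Datta,
  and Nechita show that for $n\geq3$ such a channel has $1$ as a simple
  eigenvalue. They use Perron--Frobenius theory for the stochastic matrix, and
  show that none of the remaining $2\times2$ blocks of $\Phi$ has eigenvalue
  $1$. If $P$ commutes with $S$, then $\Phi$ fixes both $D$ and $DP$, so $P$ is
  scalar. The proof above needs none of these steps.
\end{remark}

Running the same argument on each component of $\SG$ counts the components of
$X_{A,B,C}$. Call a component of $\SG$ \emph{exceptional} if it consists of a
single strange edge $\{i,j\}$ and rows $i$ and $j$ of $B$ are equal. The
condition on $B$ means that $b_i=b_j$ for all $b\in\img B$.

\begin{proposition}\label{prop:count}
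  If $\SG$ has $e$ exceptional components, then $c(X_{A,B,C})=c(\SG)+e$.
\end{proposition}
\begin{proof}
  Let $T$ be a component of $\SG$, so that $\C^T$ is $S$-invariant. If
  $T=\{i,j\}$ is exceptional, then every element of $S$ acts on $\C^T$ as a
  linear combination of $I$ and $H_{ij}$. The two eigenlines of $H_{ij}$ in
  $\C^T$ are then orthogonal and invariant.

  Otherwise, we claim that $\C^T$ is a minimal invariant subspace. This is
  clear for $|T|=1$. In the other cases, the unital algebra generated by $S$
  contains $E_{jj}$ for some $j\in T$:
  \begin{itemize}
    \item If $|T|\geq3$, use \eqref{eq:key}.
    \item If $T=\{i,j\}$ is a classical edge, use $E_{ji}E_{ij}=E_{jj}$.
    \item If $T=\{i,j\}$ and $b_i\neq b_j$ for some $b\in\img B$, use
      $(\diag b-b_iI)H_{ij}^2=(b_j-b_i)E_{jj}$.
  \end{itemize}
  The projector onto an invariant subspace of $\C^T$ commutes with $S$, so it
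  has $\ket j$ as an eigenvector. As in Theorem~\ref{thm:main}, it is then
  scalar on $\C^T$, which proves the claim.

  We have written $\C^n$ as an orthogonal sum of $c(\SG)+e$ minimal invariant
  subspaces. By the Jordan--H\"older theorem, a direct sum of $m$ simple
  modules is not a direct sum of more than $m$ non-zero submodules.
  Lemma~\ref{lem:commute} finishes the proof.
\end{proof}

\begin{corollary}\label{cor:count}
  We have $c(X_{A,B})=c(\SG)$, and in particular $c(X_{\cdot,B})=n$. If $\SG$
  is a perfect matching of strange edges with arbitrary phases, then
  $c(X_{A,\cdot,C})=n=2\,c(\SG)$. Hence Theorem~\ref{thm:main} does not extend
  to $n=2$.
\end{corollary}

\subsection{Colouring}

Every unit vector $v$ in a colour class satisfies $v\adj xv=0$ for all
$x\in S$. To exclude colourings, it is thus enough to find for each $v$ one
matrix that violates this.

\begin{proposition}\label{prop:colour}
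  $K_n$ has no colouring, and neither does $\Gsym$ for $n\geq3$. Every
  $X_{\cdot,B}$ has an $n$-colouring.
\end{proposition}
\begin{proof}
  Let $v$ be a unit vector. The matrix $x=vv\adj-I/n$ is traceless, and
  $v\adj xv=1-1/n>0$. The matrix $x=vv\adj+\overline vv\tp-2I/n$ is traceless
  and symmetric, and $v\adj xv\geq1-2/n>0$ for $n\geq3$.

  For $X_{\cdot,B}$, take the rank-one projectors onto the Fourier basis, as in
  \cite{SN26}. Each basis vector $v$ has $|v_i|^2=1/n$ for all $i$, so
  $v\adj(\diag b)v=\frac1n\sum_ib_i=0$ for $b\in\img B$.
\end{proof}

\subsection{Independent Sets}

Bei, Chen, Guan, Qiao, and Sun \cite{BCG19} pass from an isotropic subspace to
a set of vertices by selecting linearly independent rows of a basis matrix; see
also \cite{LQ19}. Combined with looplessness, their device gives a statement
about all quantum graphs.

\begin{lemma}\label{lem:rows}
  If $G$ has a $k$-independent set, then there is a set $T\subseteq[n]$ of size
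  $k$ such that no non-zero element of $S$ is supported on $T\times T$.
\end{lemma}
\begin{proof}
  Let $V\colon\C^k\to\C^n$ be an isometry with $V\adj SV\subseteq\C I$. Choose
  $k$ rows of $V$ that form an invertible matrix $W$, and let $T$ be their
  index set. Suppose that $x\in S$ is supported on $T\times T$, with block
  $x_T$. Then $W\adj x_TW=V\adj xV=\mu I$ for some $\mu$, so
  $x_T=\mu(WW\adj)^{-1}$. Since $\Tr x=0$ and $(WW\adj)^{-1}$ is positive
  definite, $\mu=0$.
\end{proof}

Let $\EqRows(B)$ be the largest number of rows of $B$ that coincide.

\begin{proposition}\label{prop:alpha}
  We have $\alpha(X_{A,B,C})\leq\min\{\alpha(\SG),\,n-\rk B\}$. Moreover,
  \[
    \alpha(X_{A,\cdot,C})=\alpha(\SG)\qquad\text{and}\qquad
    \alpha(X_{\cdot,B})\geq\EqRows(B).
  \]
\end{proposition}
\begin{proof}
  By \eqref{eq:space}, the set $T$ of Lemma~\ref{lem:rows} contains no edge and
  satisfies $\C^T\cap\img B=0$. This gives both upper bounds. Conversely, let
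  $T$ be an independent set of $\SG$ on which the rows of $B$ coincide. By
  \eqref{eq:space}, the $T\times T$ block of every element of $S$ is scalar, so
  the projector onto $\C^T$ is a $|T|$-independent set. Apply this to
  $X_{A,\cdot,C}$ and to $X_{\cdot,B}$.
\end{proof}

\begin{remark}
  The proof in \cite[Section~4.3.1]{SN26} asserts that for an independent set
  $P$ of rank at least $2$, the whole support $\{i\mid P\ket i\neq0\}$ is
  independent in $\SG$. This can fail. Take $n=3$ and $S=\C(E_{12}-E_{21})$,
  and let $P$ project onto $\lspan\{\ket1+\ket2,\ket3\}$. Then $PSP=0$, but the
  support contains the edge $\{1,2\}$. Selecting rows avoids the problem, and
  the stated formula is correct.
\end{remark}

The remaining bound is included for completeness, with the proof of
\cite{SN26,Wea19}. It uses Tverberg's theorem \cite{Tve66}: every family of at
least $(k-1)(r+1)+1$ points of $\R^r$ can be divided into $k$ subfamilies whose
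convex hulls intersect.

\begin{proposition}\label{prop:tverberg}
  With $r=\rk B$, we have
  $\alpha(X_{\cdot,B})\geq1+\lfloor(n-1)/(r+1)\rfloor$.
\end{proposition}
\begin{proof}
  Let $k$ be the right-hand side. The case $r=0$ is trivial. Otherwise, since
  $B$ is real, its image has a real basis $b^1,\dots,b^r$. Apply Tverberg's
  theorem to the $n$ points $(b^1_j,\dots,b^r_j)$. It yields probability
  vectors $p^1,\dots,p^k$ on $[n]$ with disjoint supports such that
  $\beta_a=\sum_jp^s_jb^a_j$ does not depend on $s$. Then $V_{js}=\sqrt{p^s_j}$
  defines an isometry with $V\adj(\diag b^a)V=\beta_aI$ for all $a$.
\end{proof}

\subsection{Cliques}

Counting dimensions gives $\omega(G)^2\leq\dim S+1$. Taking the orthogonal
complement of $P(S+\C I)P$ in $PM_nP$ shows that a projector $P$ is a clique
exactly when
\begin{equation}\label{eq:clique}
  y=PyP\ \text{ and }\ y\perp S+\C I\quad\Longrightarrow\quad y=0.
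\end{equation}
This criterion, the two witnesses in the next proof, and the use of
$U\cap\overline U$ in the last one are all taken from \cite{SN26}.

\begin{proposition}\label{prop:cliqueab}
  We have $\omega(X_{\cdot,B})\leq\sqrt{\rk B+1}$ and
  $\omega(A)-1\leq\omega(X_{A,\cdot})\leq n-1$. In particular,
  $\omega(X_{A,\cdot})=n-1$ if $A$ is complete. If $A$ is complete bipartite
  with parts of size $n/2$, then $\omega(X_{A,\cdot})\geq n/2$, although
  $\omega(A)=2$.
\end{proposition}
\begin{proof}
  The upper bounds follow from $\dim S=\rk B$ and $\dim S\leq n^2-n$,
  respectively. Let $T$ be a clique of $A$, and let $P$ project onto
  $\C^T\cap\one^\perp$, which has dimension $|T|-1$. A matrix $y=PyP$
  orthogonal to $S$ is diagonal and satisfies $y\one=0$. Hence $y=0$, and $P$
  is a clique by \eqref{eq:clique}. In the bipartite case, let $m=n/2$, take
  $[m]$ as one part, and put $V\ket s=(\ket s+\ket{m+s})/\sqrt2$. Then
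  $V\adj E_{s,m+t}V=E_{st}/2$ for all $s,t\in[m]$.
\end{proof}

\begin{proposition}\label{prop:cliquesym}
  We have $\omega(\Gsym)=\omega(\Gasym)=\lceil n/2\rceil$.
\end{proposition}
\begin{proof}
  The space $(S+\C I)^\perp$ consists of the antisymmetric matrices for
  $\Gsym$, and of the traceless symmetric matrices for $\Gasym$. Let $P$
  project onto a $k$-dimensional space $U$. If $y\tp=\pm y$, then $y=PyP$ is
  equivalent to $y=\overline Py\overline P$, and hence to $y=QyQ$, where $Q$
  projects onto $U\cap\overline U$. This space is closed under conjugation, so
  it has a real orthonormal basis, say of size $d$. Non-zero antisymmetric
  $d\times d$ matrices exist exactly for $d\geq2$, and so do non-zero traceless
  symmetric ones. By \eqref{eq:clique}, $P$ is therefore a clique if and only
  if $d\leq1$.

  Now $d=2k-\dim(U+\overline U)\geq2k-n$, so a clique has
  $k\leq\lceil n/2\rceil$. For equality, let $U$ be spanned by the vectors
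  $\ket{2s-1}+\mathrm i\ket{2s}$ with $1\leq s\leq n/2$, together with $\ket n$
  if $n$ is odd. Then $U+\overline U=\C^n$, so $d\leq1$.
\end{proof}

Table~\ref{tab:summary} collects the results for the parametric families.

\begin{table}[ht]
  \centering\small
  \renewcommand{\arraystretch}{1.5}
  \begin{tabular}{|c|c|c|c|}
    \hline
    Quantum Graph & Components & $\alpha$ & $\omega$\\
    \hline
    $X_{A,\cdot}$ & $c(A)$ & $\alpha(A)$ & $\geq\omega(A)-1$, \ $\leq n-1$\\
    $X_{\cdot,B}$ & $n$ &
      $\geq1+\lfloor\frac{n-1}{r+1}\rfloor$, \ $\leq n-r$ & $\leq\sqrt{r+1}$\\
    $X_{A,\cdot,C}$ & $c(\SG)+e$ & $\alpha(\SG)$ & \\
    $X_{A,B,C}$ & $c(\SG)+e$ & $\leq\min\{\alpha(\SG),n-r\}$ & \\
    \hline
  \end{tabular}
  \caption{Here $r=\rk B$, and $e$ counts the exceptional components of $\SG$.}
  \label{tab:summary}
\end{table}

\section{Conclusion}\label{sec:conclusion}

The connectedness theorem of Spitzer and Nechita becomes elementary once the
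edge matrices are multiplied with each other. A single strange edge cannot tell
its two endpoints apart, but two adjacent edges determine their common vertex.
Extra components can therefore come only from isolated strange edges, and they
appear precisely when $B$ also fails to separate the endpoints.

This method suits connectedness because that property depends only on the
algebra generated by $S$. Colourings, independent sets, and cliques depend on
$S$ itself. The questions of \cite{SN26} on the clique number of $X_{A,B,C}$
and the chromatic number of $X_{A,B}$ are not settled here, and neither is the
exact value of $\alpha(X_{\cdot,B})$.

\end{document}
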